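# Shilnikov loops with arbitrarily many turns and homoclinic bursting in the Rosenzweig–MacArthur model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homoclinic bursting in the Rosenzweig–MacArthur food chain was found numerically near Shilnikov loops with up to nine turns. We prove that it exists, with bursts of any size. The only restriction on the interaction parameters is that the predator can grow on abundant prey, and this restriction is necessary. For every large carrying capacity $K$, each finite sequence of burst sizes up to $\mathrm{const}\cdot K/\ln K$ is realized by a Shilnikov loop at a suitable death rate of the superpredator. The order $K/\ln K$ is optimal for loops with one burst and a small death rate. The loops are limits both of stable cycles and of strange attractors, which gives regular and chaotic homoclinic bursting. At every sufficiently small death rate, each infinite sequence of such burst sizes is also realized by an orbit.

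## 1. Introduction

Many models of neurons and populations produce bursts, that is, groups of fast spikes separated by long pauses. One source of long pauses is a saddle-focus of type (1,2), with eigenvalues $-\lambda$ and $\rho\pm i\omega$, where $\lambda,\rho>0$. If it has a homoclinic loop and $\rho<\lambda$, the dynamics near the loop is chaotic [1]. Nearby orbits alternate between large excursions along the loop and small oscillations at the equilibrium. If the loop makes several large turns, each excursion is a burst.

For the Rosenzweig–MacArthur chain "prey–predator–superpredator", chaos was observed by Hastings and Powell [2]. De Feo and Rinaldi [3] constructed homoclinic orbits in a singular limit and found nearby nonsingular ones numerically. Kuznetsov, De Feo and Rinaldi [4] studied homoclinic bifurcations by numerical continuation. The closest analytical result known to us is that of Deng and Hines [5], who obtained a singular Shilnikov orbit in the limit of infinitely fast prey. Deng [6] found chaos in singular return maps for the "teacup" attractor.

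Bakhanova, Kazakov, Korotkov, Levanova and Osipov [7] computed homoclinic attractors with up to nine turns and described two new regimes, chaotic and regular homoclinic bursting. Their evidence is numerical and concerns one two-parameter family.

In this paper we prove that both regimes exist in the model itself, not only in a singular limit. Six of the eight parameters are arbitrary, subject to one necessary inequality. The carrying capacity is large and the superpredator is long-lived. We prescribe the number of spikes in every burst, and we find the order of the largest number of turns of a one-burst loop.

The mechanism has two parts. While prey is abundant, the predator and the superpredator oscillate with growing amplitude, so the superpredator can be driven to any exponentially low level in a wide range. Each subsequent spike multiplies its density by a power of $K$. Thus the amplitude of the last slow oscillation selects the size of the burst.

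## 2. Equations

The model is
$$
\dot x=x\Big[r\Big(1-\frac xK\Big)-\frac{a_1y}{1+b_1x}\Big],\quad
\dot y=y\Big[\frac{a_1x}{1+b_1x}-\frac{a_2z}{1+b_2y}-d_1\Big],\quad
\dot z=z\Big[\frac{a_2y}{1+b_2y}-d_2\Big],
$$
with $x,y,z>0$. We fix any positive $r,a_1,b_1,d_1,a_2,b_2$ such that
$$a_1>b_1d_1,\tag{1}$$
and vary $K$ and $d_2$. If (1) fails, then $\dot y<0$ everywhere and there is no recurrence. The values $a_1=5$, $b_1=3$, $d_1=0.4$ of [7] satisfy (1).

From now on $x,y,z,K$ stand for $b_1x,\,b_2y,\,a_2z,\,b_1K$. Put
$$a=\frac{a_1}{b_2},\quad m=\frac{a_1}{b_1},\quad \mu=\frac{a_2}{b_2},\quad d=d_1,\quad \delta=d_2,\quad c=m-d>0,\quad \varepsilon=\frac{\delta}{\mu-\delta},\quad \mu_\varepsilon=\frac{\mu}{1+\varepsilon}.$$
The system becomes
$$
\dot x=\frac{ax}{1+x}\,[F(x)-y],\qquad
\dot y=y\Big[g(x)-\frac z{1+y}\Big],\qquad
\dot z=\mu_\varepsilon z\,\frac{y-\varepsilon}{1+y},\tag{2}
$$
where
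$$F(x)=\frac ra\Big(1-\frac xK\Big)(1+x),\qquad g(x)=c-\frac m{1+x}.$$
Note that $\dot z/z\ge-\delta$.

**Throughout the paper we assume (1), $K\ge K_0$ and $0<\delta\le K^{-3}$.** The large constant $K_0$ and the positive constants $b,C,\gamma,\Gamma$ depend only on the six fixed parameters. The value of $C$ may change from line to line. In Sections 3 and 4, the symbols $O$ and $o$ refer to $K\to\infty$ and are uniform in $\delta$.

A *spike*, or large turn, is a maximal time interval on which $x<3K/4$. In every spike constructed below, the predator reaches a density of order $K$ and the prey collapses below $e^{-K/C}$.

A *burst* is a group of consecutive spikes that fits into a time interval of length $1/\delta$ and is separated from all other spikes by pauses longer than $1/\delta$. Here $1/\delta$ is the mean lifetime of the superpredator. The *size* of a burst is its number of spikes.

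## 3. The saddle-focus and its homoclinic loops

The function $F$ is concave and $F(0)>\varepsilon>F(K)$. Hence (2) has exactly one positive equilibrium $E=(x_*,\varepsilon,z_*)$. With $g_*=g(x_*)$, it satisfies
$$0<K-x_*=O(\varepsilon),\qquad z_*=(1+\varepsilon)g_*=c+O(1/K).$$

**Lemma 1.** *The point $E$ is a saddle-focus (1,2) with*
$$\lambda=r+o(1),\qquad 2\rho=\varepsilon(c+o(1)),\qquad \omega^2=\varepsilon(\mu c+o(1)).$$
*Only one branch of $W^s(E)$ can be homoclinic. Followed backward from $E$, it first meets the plane $x=3K/4$, transversally, at a point $p_s(\varepsilon)=(3K/4,y_s,z_s)$. This point depends continuously on $\varepsilon$, and*
$$\varepsilon/2<y_s<2\varepsilon,\qquad c/2<z_s<2c.$$

*Proof.* The characteristic polynomial at $E$ is
$$(s+r_1)(s^2-\varepsilon c_1s+\varepsilon c_2)+\varepsilon c_3s,$$
where
$$r_1=-\frac{ax_*F'(x_*)}{1+x_*}\to r,\quad c_1=\frac{z_*}{(1+\varepsilon)^2}\to c,\quad c_2=\frac{\mu z_*}{(1+\varepsilon)^3}\to\mu c,\quad c_3=\frac{amx_*}{(1+x_*)^3}\to0 .$$
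It has a root $-\lambda=-r_1+O(\varepsilon c_3)$. By Vieta's formulas the other two roots have sum $\varepsilon(c+o(1))$ and product $\varepsilon(\mu c+o(1))$. This gives the eigenvalues.

Put $\kappa=1/K$, $u=x/K$ and $q=\ln(y/\varepsilon)$. Then
$$
\dot u=ru(1-u)-\frac{\kappa a\varepsilon ue^q}{\kappa+u},\qquad
\dot q=c-\frac{m\kappa}{\kappa+u}-\frac z{1+\varepsilon e^q},\qquad
\dot z=\mu_\varepsilon\varepsilon z\,\frac{e^q-1}{1+\varepsilon e^q}.
$$
For $u>0$ this system and its equilibrium $(x_*/K,0,z_*)$ are analytic in $(\kappa,\varepsilon)$ near $(0,0)$. At $(0,0)$ the eigenvalues are $-r,0,0$, and the strong stable manifold is the line $q=0$, $z=c$.

Compact arcs of a strong stable manifold depend continuously on parameters in the $C^1$ topology. So one branch of $W^s(E)$ crosses $u=3/4$ transversally with $q=o(1)$ and $z=c+o(1)$. The other reaches $u=2$. It is not homoclinic, because $W^u(E)$ lies in the forward invariant region $x<K$. ∎

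In particular $\lambda/\rho>5$, so every homoclinic loop to $E$ satisfies the Shilnikov condition. Our main result is the following.

**Theorem 1.** *There are $b,C,K_0>0$ such that for every $K\ge K_0$ the following holds.*

*(i) For any $k\ge1$ and any integers $1\le N_1,\dots,N_k\le bK/\ln K$, there is $\delta\in[e^{-CK},e^{-K/C}]$ at which $E$ has a homoclinic loop whose spikes form exactly $k$ bursts, of sizes $N_1,\dots,N_k$ in this order.*

*(ii) For any $0<\delta\le K^{-3}$, a homoclinic loop to $E$ whose spikes form one burst has at most $CK/\ln K$ spikes.*

The proof occupies the next section.

## 4. Analysis of slow and fast motions

We regard $\varepsilon$ as an extra coordinate, constant along orbits. Thus continuity includes continuity in $\varepsilon$, and $\varepsilon$ may vary along a path of initial points.

**Slow oscillations.** Put $X=x-x_*$, $Y=y-\varepsilon$ and
$$
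V=\mu_\varepsilon\Big(y-\varepsilon-\varepsilon\ln\frac y\varepsilon\Big)+z-z_*-z_*\ln\frac z{z_*},\qquad L=V-\frac{X^2}{K^3}.
$$
Here $V$ is the usual Volterra-type function of a predator–prey pair, as in [8]. The negative term will let us use it to prove instability. Differentiation gives
$$
\dot V=\mu_\varepsilon\Big[\frac{g_*Y^2}{1+y}+Y\,(g(x)-g_*)\Big]=\big[g_*Y+(1+y)(g(x)-g_*)\big]\frac{\dot z}z.\tag{3}
$$
For $3K/4\le x\le K$ we have
$$
|g(x)-g_*|\le\frac{2m|X|}{K^2}\le\frac m{2K},\qquad 0\le V-L\le\frac1{16K},\qquad V\ge\mu_\varepsilon\Big(\frac y2-\varepsilon\Big).\tag{4}
$$

Let $\eta=\min\{r/(8a),\,cr/(10\mu m^2)\}$ and $\ell=\mu\eta/4$. Then $F(3K/4)>\eta K$. Define
$$U=\{3K/4\le x\le K,\ y\le\eta K\},\qquad Q=U\cap\{0<L\le\ell K\},\qquad \Sigma=Q\cap\{y=\varepsilon,\ z<z_*\}.$$

**Lemma 2.** *The function $L$ strictly increases along every nonconstant orbit in $U$. The orbit of $p\in Q$ stays in $Q$ until it reaches $L=\ell K$, at a finite time $\tau(p)$ that is continuous in $p$. On $Q\cap\{y=\varepsilon\}$, the derivative $\dot y$ is nonzero and has the sign of $z_*-z$.*

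*Proof.* In $U$ we have $F'\le-r/(2a)$. Hence $\frac{d}{dt}X^2\le-\frac r2X^2+2a|XY|$. Together with (3) and (4), this gives
$$\dot L\ge\frac{\mu c}{2\eta K}\,Y^2-\frac{3\mu m}{K^2}\,|XY|+\frac r{2K^3}\,X^2 .$$
The form is positive definite, since $9\mu m^2\eta<cr$. On the line $X=Y=0$ we have $\dot y\ne0$ except at $E$. So $L$ strictly increases.

The field points into $U$ on the faces $x=3K/4$ and $x=K$. On the face $y=\eta K$ we have $L>\ell K$ by (4). So an orbit can leave $Q$ only through $L=\ell K$.

Suppose it never leaves. For fixed $\varepsilon$ the set $U\cap\{L\le\ell K\}$ is compact, and $L$ is a positive constant on the limit set of the orbit. By strict monotonicity this limit set is $\{E\}$, which contradicts $L(E)=0$. Strict monotonicity also gives the continuity of $\tau$.

Finally, on $y=\varepsilon$,
$$\dot y=\varepsilon\Big[g(x)-g_*-\frac{z-z_*}{1+\varepsilon}\Big].$$
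If $|z-z_*|\le(1+\varepsilon)|g(x)-g_*|$, then (4) gives $V\le CX^2/K^4\le X^2/K^3$. Thus $L\le0$, which is excluded in $Q$. ∎

Let $A_M$ be the set of $p\in Q\setminus\Sigma$ whose orbit meets $\Sigma$ at least $M$ times during $(0,\tau(p)]$. Let $P_Mp$ be the $M$-th point of intersection. Transversality and the continuity of $\tau$ give three properties:

- The sets $A_M$ are nested, are closed in $Q\setminus\Sigma$, and have empty intersection.
- The map $P_M:A_M\to\Sigma$ is continuous.
- If $L(P_Mp)<\ell K$, then $A_M$ contains a neighborhood of $p$ in $Q$.

Call $p$ *$M$-slow* if $p\in A_M$ and $L(P_Mp)\le1$. By the definition of $V$,
$$z_*e^{-1-V/z_*}\le z\le z_*e^{-V/z_*}\quad\text{on }\Sigma.\tag{5}$$

**One spike.** For large $K$, a spike resembles one turn of the planar relaxation cycle studied in [9]. We need estimates that include $z$. Let
$$\Pi=\{x=3K/4,\ \exp(-K^{3/2})\le y\le K^{-2}\}.$$

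**Lemma 3.** *There are $\gamma,\Gamma>0$ and a continuous map $T:\Sigma\cup\Pi\to\Pi$, written $T(x,y,z)=(3K/4,\bar y,\bar z)$, with the following properties.*

*(a) $K^\gamma\le\bar z/z\le K^\Gamma$.*

*(b) $\exp\big(-CK(1+\min\{\bar z,\ln^2K\})\big)\le\bar y\le\exp(-K/C)$.*

*(c) If $\bar z\le\ln^2K$, then $Tp$ is the end of the first spike of the orbit of (2) starting at $p$, and it is reached within time $CK^{-3/2}/\delta$. Before the spike, $y$ increases monotonically to a value above $\eta K$. At both ends of the spike $\dot x\neq0$.*

*Proof.* We replace $z$ in the equation for $y$ by a truncation $w$, and leave the other two equations unchanged.

- In the *first stage*, $w=\min\{z,c/2\}$. This stage lasts until $x$ falls to $3K/4$.
- In the *second stage*, $w=\min\{z,2\ln^2K\}$. This stage lasts until $x$ returns to $3K/4$.

The end of the second stage is $Tp$. We follow the truncated orbit in four steps.

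*Growth.* In the first stage $c/4\le\dot y/y\le c$. Whenever $x\ge1$ and $y\ge2(r+1)K/a$, we have $\dot x\le-K$. So the first stage ends, and at its end $\eta K<F(3K/4)\le y\le CK$.

If $\dot x=0$ and $\dot y>0$, then
$$\ddot x=-\frac{ax}{1+x}\,\dot y<0.\tag{6}$$
Therefore $\dot x<0$ at the end of the first stage.

Define $x_1>1$ by $g(x_1)=c/2$. While $x\ge x_1$ and $y\ge\eta K$ in the second stage, we still have $c/4\le\dot y/y\le c$. By (6), $x$ keeps decreasing. It reaches $x_1$ within time $C$, at a moment $t_1$ when $\eta K\le y\le CK$.

*Collapse.* As long as $y\ge2\ln^2K$, we have $\dot y/y\ge-d-1$. Hence $K/C\le y\le CK$ on $[t_1,t_1+1]$. On this interval $x$ decreases, and $-CK\le\dot x/x\le-K/C$. So
$$-CK\le\ln x(t_1+1)\le-K/C.$$

*Decay.* Define $x_0>0$ by $g(x_0)=-d/2$. From $t_1+1$ until $x$ reaches $x_0$, we have $\dot y/y\le-d/2$, and so $\int y\,dt\le CK$. Also $r/2-ay\le\dot x/x\le r$. This step therefore takes a time between $K/C$ and $CK$. At its end $y\le e^{-K/C}$.

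*Recovery.* While $x\le3K/4$ and $y\le r/(8a)$, we have $\dot x/x\ge r/8$. Since $\dot y/y\le c$, the prey reaches $3K/4$ within time $C\ln K$, and $y$ stays exponentially small.

Both stages end transversally and the truncated fields are locally Lipschitz, so $T$ is continuous. The whole passage lasts at most
$$C\big(K^{3/2}+\ln(1/\delta)\big)\le CK^{-3/2}/\delta.$$
Hence $\ln z$ drops by at most $o(1)$ on any part of it, and $z\le2\bar z$ throughout. The second stage lasts at most $CK$, and in it $\dot y/y\ge-d-2\min\{\bar z,\ln^2K\}$. This proves (b) and shows that $Tp\in\Pi$.

During growth and decay $|\dot y|\ge y/C$, and the other two steps take time at most $C\ln K$. Therefore $\int y/(1+y)\,dt\le C\ln K$, which gives the upper bound in (a).

In the second stage, $y$ needs time at least $(1-o(1))\ln K/(d+1)$ to fall from $\eta K$ to $2\ln^2K$. During this time $\dot z/z\ge\mu/2$. With $\gamma=\mu/(3d+3)$ we get $\bar z\ge K^\gamma z(t)$ for every $t$ in the first stage. This completes (a).

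If $\bar z\le\ln^2K$, then $z\le K^{-\gamma}\ln^2K<c/2$ in the first stage and $z\le2\ln^2K$ in the second. So $w=z$ throughout, which proves (c). ∎

**The return map.** Put $R_{M,N}=T^N\circ P_M:A_M\to\Pi$, and let
$$B=\Pi\cap\big\{z_*+\sqrt{2c/K}\le z\le\ln^2K\big\}.$$
Denote by $B^-$ and $B^+$ the sides of $B$ with the smallest and the largest $z$.

**Lemma 4.** *There is $b>0$ such that the following holds for $1\le N\le bK/\ln K$.*

*(a) For any $M$ and $p\in A_M$, the $z$-coordinate of $R_{M,N}p$ exceeds $\ln^2K$ if $p$ is $M$-slow. It is less than $c/2$ if $L(P_Mp)=\ell K$.*

*(b) Any path in $Q\setminus\Sigma$ from an $M$-slow point to a point outside $A_M$ has an initial arc in $A_M$ along which this coordinate goes from above $\ln^2K$ to below $c/2$.*

*(c) $B\subset Q\setminus\Sigma$. If $2\le M\le b\sqrt K$, then all points of $B^-$ are $M$-slow and $B^+\cap A_M=\emptyset$.*

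*(d) If $z\le\ln^2K$ at $R_{M,N}p$, then the orbit of (2) goes from $p$ to $R_{M,N}p$ with exactly $N$ spikes. They lie in a time interval of length $1/(2\delta)$. If also $p\in B$, the time before the first spike exceeds $2/\delta$ and contains exactly $M$ local minima of $z$.*

*Proof.* (a) In the first case, (4) and (5) give $z\ge1/C$ at $P_Mp$. By Lemma 3(a) the final value is at least $K^\gamma/C>\ln^2K$. In the second case, the final value is at most $2cK^{\Gamma N}e^{-\ell K/(2c)}$. This is less than $c/2$ if $b\le\ell/(4c\Gamma)$.

(b) Take the longest initial arc contained in the closed set $A_M$. Its endpoint is not interior to $A_M$, so $L\circ P_M=\ell K$ there. Now apply (a).

(c) On $\Pi$, the $y$-part of $V$ is at most $\mu(K^{-2}+\varepsilon K^{3/2})=o(1/K)$. Hence $V=(1+o(1))/K$ on $B^-$ and $V=(1+o(1))\ln^2K$ on $B^+$. Since $V$ increases with $z$ on $B$, (4) gives $B\subset Q\setminus\Sigma$.

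Follow an orbit from $B^-$ until $V$ first equals $2/K$. On this piece $y\le C/K$ and $|\ln(z/z_*)|\le CK^{-1/2}$. By (3) and (4),
$$|\dot V|\le\frac CK\Big|\frac{\dot z}z\Big|.\tag{7}$$
Since $V$ gains at least $1/(2K)$, the total variation of $\ln z$ is at least $1/C$. Between consecutive crossings of $y=\varepsilon$, the function $\ln z$ is monotone and varies by at most $CK^{-1/2}$. So there are at least $\sqrt K/C$ crossings. Every second one lies in $\Sigma$, and $L\le2/K$ at all of them. This proves the claim for $B^-$ if $b$ is small.

If an orbit from $B^+$ meets $\Sigma$ before leaving $Q$, then $V\ge\frac12\ln^2K$ at the first intersection. By (5), $z\le K^{-\Gamma}$ there. By Lemma 3(a,c), $y$ then increases monotonically beyond $\eta K$. So the orbit leaves $Q$ before a second intersection.

(d) The map $T$ increases $z$, so Lemma 3(c) applies to all $N$ iterations. They take total time at most $CNK^{-3/2}/\delta<1/(2\delta)$.

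If $p\in B$, then $z$ falls from above $z_*$ at $p$ to at most $K^{-\gamma}\ln^2K$ at $P_Mp$. Since $\dot z/z\ge-\delta$, this takes longer than $2/\delta$. Up to $P_Mp$, the local minima of $z$ are exactly the intersections with $\Sigma$. After that, $y$ increases until the first spike. ∎

Say that a path *crosses* $B$ if it lies in $B$ and joins $B^-$ to $B^+$. Define
$$B_{M,N}=\{p\in B\cap A_M:\ R_{M,N}p\in B\}.$$
This set is compact when $\varepsilon$ ranges over a compact set. Parts (b) and (c) give the following property, for $2\le M\le b\sqrt K$ and $1\le N\le bK/\ln K$.

> **(S)** Every path crossing $B$ has a subpath in $B_{M,N}$ whose image under $R_{M,N}$ crosses $B$.

This is "stretching along paths" from the theory of topological horseshoes [10, 11]. We also use the classical *crossing lemma* (see [11]): if a compact subset of a rectangle meets every path joining two opposite sides, then it contains a connected compact set joining the other two sides.

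**Proof of Theorem 1(i).** By Lemma 3(b), there is $C_1$ such that
$$\bar z\le2c\quad\Longrightarrow\quad e^{-C_1K}\le\bar y\le e^{-K/C_1}.\tag{8}$$
Fix $K$ and let $\varepsilon$ range over $J=[\frac13e^{-C_1K},\,3e^{-K/C_1}]$.

By Lemma 2, $L>0$ on $W^u_{loc}(E)\setminus\{E\}$. On a smooth curve through $E$ tangent to the $x$-direction, $L$ is negative near $E$. Hence $W^u_{loc}(E)$ is a graph over the $(y,z)$-plane. Let $p(s,\varepsilon)$ be its point with $y=\varepsilon$ and $z=z_*+s$. For some $s_1>0$, this point lies in $Q\setminus\Sigma$ for all $0<s\le s_1$ and $\varepsilon\in J$.

By compactness, there is $M$ such that $p(s_1,\varepsilon)\notin A_M$ for all $\varepsilon\in J$. The flow on $W^u_{loc}(E)$ is a focus. So there is $s_0\in(0,s_1)$ such that $p(s_0,\varepsilon)$ is $M$-slow for all $\varepsilon\in J$. Put
$$H(s,\varepsilon)=R_{2,N_k}\circ\dots\circ R_{2,N_2}\circ R_{M,N_1}\big(p(s,\varepsilon)\big).$$
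Let $\mathcal D\subset[s_0,s_1]\times J$ be the set where this composition is defined and its $k-1$ intermediate images lie in $B$. Then $\mathcal D$ is compact and $H=(3K/4,H_y,H_z)$ is continuous on it.

Take any path in the rectangle from $s=s_0$ to $s=s_1$. Apply Lemma 4(b) to the first map, and Lemma 4(b,c) to each following map. We obtain a subpath in $\mathcal D$ on which $H_z$ takes values below $c/2$ and above $\ln^2K$. So the path meets the compact set $\{H_z=z_s(\varepsilon)\}$.

By the crossing lemma, this set contains a continuum joining the sides $\varepsilon=\min J$ and $\varepsilon=\max J$. By (8) and Lemma 1, $H_y-y_s$ is positive where the continuum meets the first side and negative where it meets the second. Hence the equation
$$H(s,\varepsilon)=p_s(\varepsilon)\tag{9}$$
has a solution. By Lemma 4(d), it gives a true orbit from $W^u_{loc}(E)$ to $W^s(E)$, with bursts of sizes $N_1,\dots,N_k$. Finally, $\delta=\mu\varepsilon/(1+\varepsilon)$ lies in the stated range. ∎

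**Proof of Theorem 1(ii).** On the loop $x<K$. We have
$$\frac d{dt}\Big(x+\frac{ay}m\Big)\le(r+d)K-d\Big(x+\frac{ay}m\Big),\qquad \frac d{dt}(z+2\mu y)\le\mu y\Big(2c-\frac z{1+y}\Big).$$
The first inequality gives $y\le CK$ on the loop, and the second then gives $z\le CK$.

We claim that $z\ge e^{-CK}$ up to the first spike. The function $z$ decreases only on intervals where $y<\varepsilon$. Each such interval has a finite left end, since the orbit spirals out of $E$. At that end $y=\varepsilon$ and $\dot y\le0$, so $c/2\le z\le CK$ and $V\le CK$. Inequality (7) holds on the interval, up to the first spike. If $\ln z$ has dropped by $D$, then
$$z_*D-C\ln K\le V\le CK+CD/K.$$
So $D\le CK$, which proves the claim.

The last spike ends at $p_s$. The burst lasts at most $1/\delta$, so $z\le2ce$ throughout it. Each spike starts with $F(3K/4)\le y\le CK$, and $x$ decreases immediately afterwards, by (6) if $\dot x=0$. Thus each spike is a second stage in the sense of the proof of Lemma 3, and it multiplies $z$ by at least $K^\gamma$. Between spikes, $z$ loses at most a factor $e$ in total. For a burst of size $N$ we get
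$$2c>z_s\ge e^{-1}K^{\gamma N}e^{-CK},$$
so $N\le CK/\ln K$. ∎

## 5. Types of bursting activity in the model

We number the types as in [7].

**Types 1 and 2.** *Chaotic and regular bursting.* No tuning of $\delta$ is needed here. The size of each burst and the number of slow oscillations before it can be prescribed independently.

**Theorem 2.** *Let $K\ge K_0$ and $0<\delta\le K^{-3}$. Take any two-sided sequences of integers*
$$1\le N_j\le bK/\ln K,\qquad 2\le M_j\le b\sqrt K .$$
*Then there is an orbit, contained in a compact part of the positive octant, whose $j$-th burst has size $N_j$ and is preceded by a pause with exactly $M_j$ local minima of $z$. If both sequences are periodic, the orbit can be chosen periodic.*

*Proof.* By repeated use of (S), for each $n$ there are points $p_j\in B_{M_j,N_j}$, $|j|\le n$, with $p_{j+1}=R_{M_j,N_j}p_j$ for $-n\le j<n$. Compactness and a diagonal argument give such points for all $j\in\mathbb Z$. By Lemma 4(d), they lie on one orbit with the required bursts and pauses. This orbit stays in a compact part of the octant, because there are finitely many sets $B_{M,N}$ and the passage time is continuous on each.

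In the periodic case, let $R$ be the composition of the maps $R_{M_j,N_j}|_{B_{M_j,N_j}}$ over one period. By (S), the compact set where $R$ preserves the $z$-coordinate meets every path crossing $B$. So it contains a continuum joining the other two sides of $B$. Along this continuum $y(Rp)-y(p)$ changes sign, and $R$ has a fixed point. ∎

In particular, the return map to $B$ has a compact invariant set that factors onto a full shift whose number of symbols is of order $K^{3/2}/\ln K$.

**Types 3 and 4.** *Chaotic and regular homoclinic bursting.* By [1], chaotic orbits exist near every loop of Theorem 1. We show that both chaotic and regular homoclinic bursting also occur on attractors.

A *strange attractor* of a return map means here a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent. We use the same term for the corresponding invariant set of the flow.

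**Theorem 3.** *The value $\delta=\delta_0$ and the loop in Theorem 1(i) can be chosen so that there are intervals $I_n\to\delta_0$ with the following properties.*

*(a) For $\delta$ in a subinterval of $I_n$, the system has an asymptotically stable limit cycle.*

*(b) For $\delta$ in a subset of $I_n$ of positive Lebesgue measure, it has a strange attractor.*

*On every orbit of these attractors, the burst sizes repeat the sequence $N_1,\dots,N_k$. After each repetition the orbit makes $n+O(1)$ small oscillations near $E$. As $n\to\infty$, the attractors converge to the closure of the loop in the Hausdorff metric, and the duration of these passages tends to infinity.*

For generic unfoldings of a Shilnikov loop, such attractors are known [12, 13]. Our family is not known to be generic. We therefore show that the loop splits with finite order, and check that the usual rescaling to a quadratic map works for any finite order.

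We use the theorem of Mora and Viana [14], in the form given by Viana [15]. It states that a family of diffeomorphisms that is sufficiently $C^3$-close, jointly in the variables and the parameter, to $(v,w)\mapsto(1-\alpha v^2,0)$ has a strange attractor for a positive measure set of $\alpha$ near $2$.

*Proof.* In this proof $K$ and the sequence $N_1,\dots,N_k$ are fixed, and all estimates may depend on them.

*Step 1: finite order of splitting.* Every solution of (9) is an interior point of $\mathcal D$. Indeed, $\varepsilon$ is not an end of $J$, and all $k$ images have $c/2<z\le\ln^2K$. By Lemma 4(a), none of the $k$ starting points is slow, and none of the $k$ selected points of $\Sigma$ has $L=\ell K$. So $s\ne s_0,s_1$. The intermediate images are interior to $B$ by Lemmas 4(c) and 3(b).

Choose a solution of (9) with the largest $\varepsilon$. Call this value $\varepsilon_0$ and put $\nu=\varepsilon-\varepsilon_0$. Near this solution, $s\mapsto H(s,\varepsilon)$ is a regular parametrization of an arc of $W^u(E)\cap\Pi$, because all the sections involved are transversal.

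The arc and the point $p_s$ depend analytically on $\nu$. Their distance vanishes at $\nu=0$ and, by maximality, is positive for small $\nu>0$. So it is of exact order $\nu^j$ for some integer $j\ge1$.

*Step 2: the local map.* A smooth family of vector fields near a hyperbolic equilibrium is conjugate to its polynomial resonant normal form. The conjugacy can be taken of any prescribed finite smoothness in the variables and the parameter [16]. We take the smoothness much larger than $j$. In coordinates $(\xi,h)\in\mathbb C\times\mathbb R$, the normal form is
$$\dot\xi=\xi\,[\rho+i\omega+\zeta f_1(\zeta,\nu)],\qquad \dot h=h\,[-\lambda+\zeta f_2(\zeta,\nu)],\qquad \zeta=h^{n_1}|\xi|^{2n_2}.$$
Here $n_1,n_2$ are coprime positive integers with $n_1\lambda=2n_2\rho$ at $\nu=0$. If there are none, then $f_1=f_2=0$.

After a linear scaling, the loop leaves the chart through $|\xi|=1$ and returns through $h=1$. Put $\Omega=\omega/\rho$ and $\sigma=\lambda/\rho>5$.

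Take $\ln|\xi|$ as time. Then $\arg\xi$, $\ln h$ and $\ln\zeta$ have derivatives $\Omega+O(\zeta)$, $-\sigma+O(\zeta)$ and $O(\nu)+O(\zeta)$. An orbit entering at $(\xi_0,1)$ leaves after time $|\ln|\xi_0||$. For small $\nu$ and $\xi_0$, it therefore has $\zeta\le|\xi_0|^{3/2}$ throughout. By Gronwall's inequality, the derivatives of $\ln\zeta$ in $\ln|\xi_0|$ and $\nu$ are bounded by powers of $|\ln|\xi_0||$. So the exit angle and height are
$$\bar\varphi=\arg\xi_0-\Omega\ln|\xi_0|+O(|\xi_0|),\qquad \bar h=|\xi_0|^\sigma\big(1+O(|\xi_0|)\big).\tag{10}$$
The remainders depend only on $\ln|\xi_0|$ and $\nu$, and their derivatives in these variables obey the same bounds.

*Step 3: the global map.* Let $\xi_0=G(\varphi,h,\nu)$ be the map along the loop from $|\xi|=1$ to $h=1$. Measure $\varphi$ from the value at which $|G(\varphi,0,\nu)|$ is smallest. Then
$$G=e^{i\theta(\nu)}\big[i\Delta(\nu)+S(\nu)\varphi+O(\varphi^2)+O(h)\big],$$
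with $\Delta$ real and $S>0$. By Step 1, $\Delta=\nu^j\Delta_1(\nu)$ with $\Delta_1(0)\neq0$.

For $\nu>0$ put
$$l=\ln\nu,\qquad \varphi=\Delta u/S,\qquad h=\Delta^4w.$$
All $l$-derivatives of $\Delta$ are $O(\Delta)$. So the remainders below keep their bounds under differentiation in $l$ and in the scaled variables, on bounded sets of the latter and to the order needed. By (10), the return map is
$$\bar u=\frac S\Delta\big[\Theta(l)-2\pi n+f(u,l)+O(\Delta^3)\big],\qquad \bar w=O(\Delta).$$
Here $n$ counts the turns near $E$ up to a bounded error, $\Theta+\Omega\ln|\Delta|$ is a smooth function of $\nu$, and
$$f(u,l)=\arg(u+i)-\Omega\ln|u+i|+O(\Delta).$$

*Step 4: rescaling.* We have $f_u=-(1+\Omega u)/(1+u^2)+O(\Delta)$. So $f$ has a nondegenerate critical point $u_c(l)$ near $-1/\Omega$. Put
$$u=u_c+\beta\Delta v,\qquad \beta=-\frac{2}{Sf_{uu}(u_c,l)}.$$
Taylor's formula gives
$$\bar v=\alpha-v^2+O(\Delta),\qquad \bar w=O(\Delta),\qquad \alpha=\frac{S}{\beta\Delta^2}\,\big[\Psi(l)-2\pi n\big],\tag{11}$$
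where $\Psi=\Theta+f(u_c,l)-\Delta u_c/S$.

As $l\to-\infty$, we have $\Psi'\to-j\,\Omega|_{\nu=0}<0$, and the higher derivatives of $\Psi$ stay bounded. So for large $n$ there are $l_n\to-\infty$ with $\Psi(l_n)=2\pi n$. Let $\Delta_n$ be the value of $\Delta$ at $l_n$, and put $l=l_n+\Delta_n^2t$. On bounded intervals of $t$, the function $\alpha(t)$ converges with its derivatives to a nonzero multiple of $t$.

Hence $\alpha\in[-1,3]$ can be used as the parameter. Let $I_n$ be the corresponding interval of $\delta$. As $n\to\infty$, the families (11) converge in $C^3$ on bounded sets, jointly in $(v,w,\alpha)$, to $(v,w)\mapsto(\alpha-v^2,0)$.

For $|\alpha|\le1/8$ the limit map has a hyperbolic attracting fixed point, which gives (a). For $\alpha$ near $2$, replacing $v$ by $\alpha v$ turns the limit map into $(1-\alpha v^2,0)$. The theorem quoted above then gives (b).

These attractors leave the chart at distance $O(\Delta_n)$ from the loop's exit point, up to its continuous shift with $\nu$, and re-enter it at $|\xi_0|=O(\Delta_n)$. So they converge to the closure of the loop, and their passage time near $E$ tends to infinity. The loop meets $x=3K/4$ only transversally. Therefore, for large $n$, each circuit has the same spikes and bursts as the loop. ∎

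## 6. Conclusion

The inequality $a_1>b_1d_1$ is necessary and sufficient for the Rosenzweig–MacArthur model to have a Shilnikov loop in the positive octant for some $K$ and $d_2$. When it holds, every finite pattern of bursts occurs on such a loop, on stable limit cycles, and on strange attractors. For large $K$ and $d_2\le K^{-3}$, the largest number of turns of a one-burst loop is of exact order $K/\ln K$.

We have not estimated $K_0$, so the theorems do not certify the particular values of $K$ and $d_2$ used in [7]. In our regime the spikes also keep a large amplitude up to the end of a burst, whereas they shrink on the "teacup" attractor. The orbits of Theorem 2 are not claimed to be attracting. The attractors of Theorem 3 come arbitrarily close to the loop, but we do not prove that an attractor contains the loop itself.

## References

1. L. P. Shilnikov, A case of the existence of a countable number of periodic motions, *Soviet Math. Dokl.* 6 (1965), 163–166.
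2. A. Hastings, T. Powell, Chaos in a three-species food chain, *Ecology* 72 (1991), 896–903.
3. O. De Feo, S. Rinaldi, Singular homoclinic bifurcations in tritrophic food chains, *Math. Biosci.* 148 (1998), 7–20.
4. Yu. A. Kuznetsov, O. De Feo, S. Rinaldi, Belyakov homoclinic bifurcations in a tritrophic food chain model, *SIAM J. Appl. Math.* 62 (2001), 462–487.
5. B. Deng, G. Hines, Food chain chaos due to Shilnikov's orbit, *Chaos* 12 (2002), 533–538.
6. B. Deng, Food chain chaos with canard explosion, *Chaos* 14 (2004), 1083–1092.
7. Yu. V. Bakhanova, A. O. Kazakov, A. G. Korotkov, T. A. Levanova, G. V. Osipov, Spiral attractors as the root of a new type of "bursting activity" in the Rosenzweig–MacArthur model, *Eur. Phys. J. Spec. Top.* 227 (2018), 959–970; arXiv:1803.01700.
8. S.-B. Hsu, On global stability of a predator-prey system, *Math. Biosci.* 39 (1978), 1–10.
9. S.-B. Hsu, J. Shi, Relaxation oscillation profile of limit cycle in predator-prey system, *Discrete Contin. Dyn. Syst. B* 11 (2009), 893–911.
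10. J. Kennedy, J. A. Yorke, Topological horseshoes, *Trans. Amer. Math. Soc.* 353 (2001), 2513–2530.
11. A. Medio, M. Pireddu, F. Zanolin, Chaotic dynamics for maps in one and two dimensions: a geometrical method and applications to economics, *Int. J. Bifurcation Chaos* 19 (2009), 3283–3309.
12. I. M. Ovsyannikov, L. P. Shilnikov, On systems with a saddle-focus homoclinic curve, *Mat. Sb.* 130 (1986), 552–570.
13. A. J. Homburg, Periodic attractors, strange attractors and hyperbolic dynamics near homoclinic orbits to saddle-focus equilibria, *Nonlinearity* 15 (2002), 1029–1050.
14. L. Mora, M. Viana, Abundance of strange attractors, *Acta Math.* 171 (1993), 1–71.
15. M. Viana, Strange attractors in higher dimensions, *Bol. Soc. Brasil. Mat.* 24 (1993), 13–62.
16. Yu. S. Ilyashenko, S. Yu. Yakovenko, Finitely-smooth normal forms of local families of diffeomorphisms and vector fields, *Russian Math. Surveys* 46:1 (1991), 1–43.
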